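\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{bthm}{Theorem}
\newtheorem{bcor}{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\P{\mathbb P}
\def\O{\mathcal O}
\def\L{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cEnd}{\mathcal{E}nd\,}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\at}{at}
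\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\title{On the extendability of Ulrich vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth variety $X \subseteq \P^N$ carries an Ulrich vector bundle that extends to $\P^N$ if and only if $X$ is a linear space or a curve. This solves the extension problem studied by Sarkar. In dimension at least two we also determine the Ulrich bundles that extend to the first infinitesimal neighbourhood of $X$. There are none on a non-linear variety that is Fano or arithmetically Cohen--Macaulay, but there are examples in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth irreducible complex subvariety $X \subseteq \P^N$ of dimension $n \ge 1$, with hyperplane class $H$. An Ulrich bundle on $X$ is a nonzero vector bundle $\E$ whose twists $\E(-1), \ldots, \E(-n)$ have no cohomology. General references are \cite{es, be}.

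The most readily available vector bundles on $X$ are those restricted from $\P^N$, and it is natural to ask when one of them can be Ulrich. Torres-L\'opez and Zamora \cite{tz} answered this for the twists of $T_{\P^N}$ and $\Omega_{\P^N}$. The general problem was taken up by Sarkar \cite{sa}. He proved that Ulrich bundles on non-linear complete intersections of dimension $n \ge 2$ do not extend to $\P^N$ \cite[Thm.~A]{sa}, and he constructed extendable ones on rational curves and on complete intersection curves \cite[Thm.~D]{sa}. For arbitrary $X$ he obtained a list of possibilities, assuming that the extension has a globally generated twist of slope less than $1$ \cite[Thm.~B]{sa}. He left open whether two entries of that list occur, namely the Veronese surface and the rational scrolls.

We solve the problem with no assumption on $X$ or on the extension.

\begin{bthm}
\label{global}
Let $X \subseteq \P^N$ be a smooth irreducible variety of dimension $n \ge 1$. Some Ulrich bundle on $X$ extends to a vector bundle on $\P^N$ if and only if $X$ is a linear space or $n=1$. More precisely:
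\begin{itemize}
\item[(i)] Let $n \ge 2$, let $\V$ be a vector bundle of rank $a$ on $\P^N$, and suppose that $\V_{|X} \otimes \B$ is Ulrich for some vector bundle $\B$ on $X$. Then $\V \cong \O_{\P^N}(k)^{\oplus a}$ for some $k \in \Z$. If $\V_{|X}$ itself is Ulrich, then $k=0$ and $X$ is a linear space.
\item[(ii)] Let $n=1$. For every multiple $r \ge \max\{N,2\}$ of $\deg X$ there is an Ulrich bundle of rank $r$ on $X$ that extends to $\P^N$.
\end{itemize}
\end{bthm}

In particular the two undecided cases in \cite[Thm.~B]{sa} do not occur. Part (ii) follows easily from an extension theorem of Mathur \cite{ma}, which was used in the same way in \cite{sa}. Part (i) is in the spirit of the splitting theorem of Huneke and Wiegand \cite{hw} for tensor products on $\P^N$, which rests on the rigidity of Tor over regular rings.

We will deduce (i) from a finer statement, in which no bundle on $\P^N$ is given. Let $X_1 \subseteq \P^N$ be the first infinitesimal neighbourhood of $X$, defined by the square of its ideal sheaf. For a vector bundle $\A$ of rank $a$, let $\Delta(\A) = 2a\,c_2(\A)-(a-1)c_1(\A)^2$ be its discriminant and let $\at(\A)$ be its Atiyah class.

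\begin{bthm}
\label{first}
Let $X \subseteq \P^N$ be a smooth irreducible variety of dimension $n \ge 2$. Let $\A$ be an Ulrich bundle on $X$ or, more generally, a vector bundle such that $\A \otimes \B$ is Ulrich for some vector bundle $\B$. The following are equivalent:
\begin{itemize}
\item[(a)] $\A$ extends to a vector bundle on $X_1$.
\item[(b)] $c_1(\A)$ is numerically a rational multiple of $H$, and $\Delta(\A) \cdot H^{n-2}=0$.
\item[(c)] $\at(\A) = \mu \, \mathrm{id}_{\A} \otimes \at(\O_X(1))$ for some $\mu \in \Q$.
\end{itemize}
\end{bthm}

The condition on $c_1(\A)$ in (b) is classical and holds for any bundle that extends to $X_1$, see \cite{egps, br}. The new point is the vanishing of the discriminant, which we prove as follows. We reduce to an Ulrich bundle $\E$ on a surface $S$. On a smooth curve, a bundle without cohomology has a Szeg\H{o} kernel, and this gives a canonical connection on its endomorphism bundle (see \cite{fa, bb}). Now $\E(-1)$ has no cohomology on \emph{every} hyperplane section of $S$, including the singular ones. This forces the connections to depend linearly on the hyperplane. As a result, the Atiyah class of $\cEnd\E$ is orthogonal to all classes coming from $\Omega_{\P^N}$, see Proposition \ref{key}. If $\E$ extends to first order, this Atiyah class itself comes from $\Omega_{\P^N}$, and so it is orthogonal to itself.

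Ulrich bundles satisfying (a)--(c) exist on non-linear varieties of every dimension, see Example \ref{prod}. For many varieties, however, they can be ruled out.

\begin{bcor}
\label{acm}
Let $X \subseteq \P^N$ be a smooth irreducible variety of dimension $n \ge 2$ and degree at least $2$ such that $H^i(\O_X(t))=0$ for $0<i<n$ and all $t \in \Z$. Then no Ulrich bundle on $X$ extends to $X_1$. This applies to arithmetically Cohen--Macaulay varieties, and to Fano varieties in any non-linear embedding.
\end{bcor}

\section{Notation and basic facts on Ulrich bundles and Atiyah classes}

We work over $\mathbb C$, except in Example \ref{charp}. In this section $X \subseteq \P^N$ is smooth and irreducible, of dimension $n \ge 1$ and degree $d$.

\begin{notation}
We write $\J$ for the ideal sheaf of $X$, so that $\O_{X_1} = \O_{\P^N}/\J^2$, and
$$\rho : {\Omega_{\P^N}}_{|X} \to \Omega_X$$
for the restriction of forms. A map induced in cohomology is denoted by the same letter as the map of sheaves. Semistability means slope semistability with respect to $H$.
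\end{notation}

\begin{remark}
\label{ulr}
Let $\E$ be an Ulrich bundle of rank $r$ on $X$. Then:
\begin{itemize}
\item[(i)] $h^0(\E)=rd$ and $\chi(\E(t)) = rd\binom{t+n}{n}$, since the direct image of $\E$ under a finite linear projection to $\P^n$ is trivial \cite[Prop.~2.1]{es}.
\item[(ii)] If $n \ge 2$, the restriction of $\E$ to a smooth hyperplane section is Ulrich \cite{be}.
\item[(iii)] $\E$ is semistable \cite[Thm.~2.9]{ch}. If $\E \cong \A \otimes \B$, then $\A$ is semistable too, because a destabilizing subsheaf $\A'$ of $\A$ would give the destabilizing subsheaf $\A' \otimes \B$ of $\E$.
\end{itemize}
\end{remark}

Let $\G$ be a vector bundle on a smooth variety $Y$, with transition matrices $g_{ij}$. Its Atiyah class $\at(\G) \in H^1(\cEnd\G \otimes \Omega_Y)$ is represented by the cocycle $dg_{ij}\, g_{ij}^{-1}$. We need the following standard properties, see \cite{at} and \cite[\S 10.1]{hl}.

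\begin{remark}
\label{ati}
\leavevmode
\begin{itemize}
\item[(i)] The Atiyah class is compatible with pull-backs and direct sums. The class $\at(\cEnd\G)$ is the image of $\at(\G)$ under the adjoint map $\mathrm{ad} : \cEnd\G \to \cEnd(\cEnd\G)$.
\item[(ii)] If $Y$ is projective, then $\tr(\at(\G)^k) \in H^k(\Omega_Y^k)$ equals $\ch_k(\G)$ up to a nonzero constant depending only on $k$.
\item[(iii)] Let $Y \to T$ be a smooth morphism. Suppose that, near the diagonal of $Y \times_T Y$, there is an isomorphism between the two pull-backs of $\G$ which is the identity on the diagonal. Its first order part is a connection on $\G$ relative to $T$. Hence $\at(\G)$ maps to zero in $H^1(\cEnd\G \otimes \Omega_{Y/T})$.
\end{itemize}
\end{remark}

The next lemma is a form of the usual obstruction to extending a bundle to first order, see \cite{gr, ht}. We include the short proof.

\begin{lemma}
\label{obs}
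A vector bundle $\G$ on $X$ extends to $X_1$ if and only if $\at(\G)$ lies in the image of
$$\rho : H^1(\cEnd\G \otimes {\Omega_{\P^N}}_{|X}) \to H^1(\cEnd\G \otimes \Omega_X).$$
\end{lemma}
\begin{proof}
Since $X$ is smooth, the kernel of the map of sheaves $\rho$ is $\J/\J^2$. Hence $f \mapsto (f_{|X}, df_{|X})$ identifies $\O_{X_1}$ with the sheaf of pairs $(f,\beta) \in \O_X \oplus {\Omega_{\P^N}}_{|X}$ such that $\rho(\beta)=df$. The product is $(f,\beta)(f',\beta') = (ff', f\beta'+f'\beta)$.

Trivialize $\G$ on an affine open cover, with transition matrices $g_{ij}$. Frames over affine open sets lift to any extension. Thus $\G$ extends if and only if there are matrices $\gamma_{ij}$ with entries in ${\Omega_{\P^N}}_{|X}$ such that
$$\rho(\gamma_{ij}) = dg_{ij} \quad \text{and} \quad \gamma_{ik} = \gamma_{ij}g_{jk}+g_{ij}\gamma_{jk}.$$
These equations say that $\gamma_{ij}g_{ij}^{-1}$ is a cocycle lifting $dg_{ij}\,g_{ij}^{-1}$. As the cover is affine, $0$-cochains lift along $\rho$. Therefore the cocycle lifts if and only if its class does.
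\end{proof}

We will also use a theorem of Simpson \cite[Thm.~2, Cor.~3.10 and the discussion following it]{si}: if $n \ge 2$, a semistable vector bundle $\G$ on $X$ with $c_1(\G)=0$ and $\ch_2(\G) \cdot H^{n-2}=0$ has a flat holomorphic connection. Note that, for any vector bundle $\A$ of rank $a$,
\begin{equation}
\label{disc}
\ch_2(\cEnd\A) = 2a\ch_2(\A)-c_1(\A)^2 = -\Delta(\A).
\end{equation}

\begin{lemma}
\label{flat}
Let $n \ge 2$ and let $\A$ be a semistable vector bundle of rank $a$ on $X$ with $\Delta(\A) \cdot H^{n-2}=0$. Then:
\begin{itemize}
\item[(i)] $\at(\A) = \frac{1}{a}\,\mathrm{id}_{\A} \otimes \at(\det\A)$.
\item[(ii)] If $X=\P^N$, then $\A \cong \O_{\P^N}(k)^{\oplus a}$ for some $k \in \Z$.
\end{itemize}
\end{lemma}
\begin{proof}
The bundle $\cEnd\A$ is semistable by \cite[Thm.~3.1.4]{hl}. By \eqref{disc} and Simpson's theorem it has a flat holomorphic connection, so $\mathrm{ad}(\at(\A))=0$. On traceless endomorphisms $\mathrm{ad}$ is a split injection of vector bundles, since it comes from an injection of representations of the reductive group $\mathrm{GL}_a$. Hence the traceless part of $\at(\A)$ vanishes, which is (i).

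As $\P^N$ is simply connected, in (ii) the flat bundle $\cEnd\A$ is trivial. Then $\A$ has splitting type $(k,\ldots,k)$ on every line, where $c_1(\A)=akH$. So $\A(-k)$ is trivial on every line, and it is trivial by \cite[Ch.~I, Thm.~3.2.1]{oss}.
\end{proof}

\section{Extensions of Ulrich vector bundles}

We first treat surfaces and then prove the results stated in the introduction.

\subsection{Surfaces and their hyperplane sections}

Let $S \subseteq \P^N$ be a smooth irreducible nondegenerate surface with canonical bundle $\omega_S$. Let $\check\P$ be the space of hyperplanes of $\P^N$ and let
$$I = \{(x,h) \in S \times \check\P : x \in h\},$$
with projections $p : I \to S$ and $q : I \to \check\P$. Since $S$ is nondegenerate, $q$ is a flat family of curves. Set $\L = p^*\O_S(1) \otimes q^*\O_{\check\P}(1)$.

A hyperplane through $x$ is determined by its conormal line at $x$. In this way $I$ is the bundle of lines in ${\Omega_{\P^N}}_{|S}$, with tautological subbundle $\L^{-1} \subset p^*({\Omega_{\P^N}}_{|S})$. In particular $I$ is smooth and
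\begin{equation}
\label{push}
p_*\L = {T_{\P^N}}_{|S}, \qquad R^ip_*\L=0 \ \text{ for } i>0.
\end{equation}
Composing the tautological inclusion with $\rho$ gives a map $\theta : \L^{-1} \to p^*\Omega_S$. It is the differential along $S$ of the equation of $I$, so its cokernel is $\Omega_{I/\check\P}$. It vanishes at $(x,h)$ exactly when $h$ is tangent to $S$ at $x$. Thus the open set
$$U = \{\theta \ne 0\} \subseteq I$$
is the smooth locus of $q$, and its complement is empty or of codimension $2$. The map
$$w : p^*\Omega_S \to p^*\omega_S \otimes \L, \qquad w(\alpha) = \alpha \wedge \theta,$$
is defined on all of $I$. Over $U$ it is surjective, with kernel the image of $\theta$. Hence over $U$ it is identified with the natural map $p^*\Omega_S \to \Omega_{U/\check\P}$. By \eqref{push}, its direct image is
\begin{equation}
\label{j}
j : \Omega_S \to \omega_S \otimes {T_{\P^N}}_{|S} = \cHom({\Omega_{\P^N}}_{|S}, \omega_S), \qquad j(\alpha)(\beta) = \alpha \wedge \rho(\beta).
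\end{equation}

We now construct the Szeg\H{o} kernel on all hyperplane sections at once.

\begin{lemma}
\label{szego}
Let $\E$ be an Ulrich bundle on $S$. Then $(p^*\cEnd\E)_{|U}$ has a connection relative to $\check\P$.
\end{lemma}
\begin{proof}
For any hyperplane section $C$ of $S$, possibly reducible or non-reduced, the exact sequence
$$0 \to \E(-2) \to \E(-1) \to \E(-1)_{|C} \to 0$$
gives
\begin{equation}
\label{acyc}
H^i(\E(-1)_{|C})=0 \ \text{ for all } i.
\end{equation}
Let $W = U \times_{\check\P} I$, with projections $u : W \to U$ and $v : W \to I$, and let $\F = p^*(\E(-1))$. The morphism $u$ is flat and projective, and its fibers are hyperplane sections of $S$. By \eqref{acyc} and base change,
\begin{equation}
\label{dirim}
R^iu_*(v^*\F)=0 \ \text{ for all } i.
\end{equation}

The diagonal $\Gamma \subset W$ is a section of $u$ contained in the smooth locus of $u$, so it is a Cartier divisor. Identify $\Gamma$ with $U$ and set
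$$\M = \O_W(\Gamma) \otimes u^*(\O_W(-\Gamma)_{|\Gamma}), \qquad \mathcal K = \cHom(u^*\F, v^*\F) \otimes \M.$$
Then $\M_{|\Gamma} = \O_{\Gamma}$ and $\mathcal K_{|\Gamma} = (\cEnd\F)_{|U}$. Moreover $\mathcal K(-\Gamma)$ is the tensor product of $v^*\F$ with the pull-back of a vector bundle on $U$. By \eqref{dirim} and the projection formula, $\mathcal K(-\Gamma)$ has no cohomology on $W$. Therefore the restriction map
$$H^0(W, \mathcal K) \to H^0(U, \cEnd\F)$$
is bijective.

Let $s : u^*\F \to v^*\F \otimes \M$ be the section restricting to the identity. It is an isomorphism in a neighbourhood of $\Gamma$. Since $\M$ is a line bundle, conjugation by $s$ gives an isomorphism $u^*\cEnd\F \cong v^*\cEnd\F$ on that neighbourhood, and this is the identity on $\Gamma$. As $\cEnd\F = p^*\cEnd\E$, we conclude by Remark \ref{ati}(iii).
\end{proof}

\begin{prop}
\label{key}
Let $\E$ be an Ulrich bundle on $S$ and let $\G$ be a direct summand of $\cEnd\E$. Then:
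\begin{itemize}
\item[(i)] $j(\at(\G))=0$ in $H^1(\cEnd\G \otimes \omega_S \otimes {T_{\P^N}}_{|S})$.
\item[(ii)] $\tr(\at(\G) \cup \rho(\beta))=0$ in $H^2(\omega_S)$ for every $\beta \in H^1(\cEnd\G \otimes {\Omega_{\P^N}}_{|S})$.
\item[(iii)] If $\G$ extends to the first infinitesimal neighbourhood of $S$ in $\P^N$, then $\deg \ch_2(\G)=0$.
\end{itemize}
\end{prop}
\begin{proof}
Consider the class
$$\xi = w(p^*\at(\G)) \in H^1(I, \mathcal H), \qquad \text{where } \mathcal H = p^*(\cEnd\G \otimes \omega_S) \otimes \L.$$
Its restriction to $U$ is the image of the Atiyah class of $(p^*\G)_{|U}$ in $H^1(U, p^*\cEnd\G \otimes \Omega_{U/\check\P})$. A relative connection on a vector bundle induces one on each direct summand. Hence $\xi_{|U}=0$ by Lemma \ref{szego}.

Now $I$ is smooth, $\mathcal H$ is locally free and $Z = I \setminus U$ has codimension at least $2$. So $H^1_Z(I,\mathcal H)=0$, and the restriction $H^1(I,\mathcal H) \to H^1(U,\mathcal H)$ is injective. Therefore $\xi=0$. By \eqref{push} we have
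$$H^1(I,\mathcal H) \cong H^1(S, \cEnd\G \otimes \omega_S \otimes {T_{\P^N}}_{|S}),$$
and $\xi$ corresponds to $j(\at(\G))$. This proves (i).

By \eqref{j}, the product $\at(\G) \cup \rho(\beta) \in H^2(\cEnd\G \otimes \omega_S)$ is the cup product of $j(\at(\G))$ and $\beta$, taken with respect to the pairing between $T_{\P^N}$ and $\Omega_{\P^N}$. Thus (ii) follows from (i).

In (iii), Lemma \ref{obs} gives a class $\beta$ with $\rho(\beta)=\at(\G)$. Then $\tr(\at(\G)^2)=0$ by (ii), and we apply Remark \ref{ati}(ii).
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{first}]
Let $a$ be the rank of $\A$ and let $\E = \A \otimes \B$.

Assume (a). Kodaira vanishing gives $H^1(\O_X(-1))=0$, so the Euler sequence shows that $h^1({\Omega_{\P^N}}_{|X}) \le 1$. Both $\det\A$ and $\O_X(1)$ extend to $X_1$. By Lemma \ref{obs} their Atiyah classes lie in the image of $H^1({\Omega_{\P^N}}_{|X})$, and the second one is nonzero. Hence $c_1(\A)$ is numerically a rational multiple of $H$.

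Next let $S$ be the intersection of $X$ with $n-2$ general hyperplanes, and let $\Lambda$ be the linear span of $S$. The first infinitesimal neighbourhood $S_1$ of $S$ in $\Lambda$ is a closed subscheme of $X_1$. Hence $\G = \cEnd(\A_{|S})$ extends to $S_1$. On the other hand $\E_{|S}$ is Ulrich by Remark \ref{ulr}(ii). Also $\G$ is a direct summand of $\cEnd(\E_{|S}) = \G \otimes \cEnd(\B_{|S})$, because the trace splits $\O_S$ off $\cEnd(\B_{|S})$. Applying Proposition \ref{key}(iii) to $S \subseteq \Lambda$ and using \eqref{disc}, we get
$$\Delta(\A) \cdot H^{n-2} = -\deg\ch_2(\G) = 0.$$
This proves (b).

Assume (b). By Remark \ref{ulr}(iii) the bundle $\A$ is semistable, so Lemma \ref{flat}(i) applies. Numerical and homological equivalence agree for $\Q$-divisors, hence $\at(\det\A) = a\mu \at(\O_X(1))$ for some $\mu \in \Q$. This gives (c).

Finally, $\at(\O_X(1))$ lies in the image of $H^1({\Omega_{\P^N}}_{|X})$. So (c) implies (a) by Lemma \ref{obs}.
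\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
On a linear space the trivial bundle is Ulrich and extends. So the first assertion follows from (i) and (ii). Let $d = \deg X$.

(i) Since $\V_{|X}$ extends to $X_1$, Theorem \ref{first} gives $\Delta(\V_{|X}) \cdot H^{n-2}=0$. As $\Delta(\V)$ is a multiple of the square of the hyperplane class of $\P^N$, it follows that $\Delta(\V)=0$.

We claim that $\V$ is semistable. Let $C$ be a general curve section of $X$. Then $\V_{|C}$ is semistable by Remark \ref{ulr}(ii) and (iii). Let $\V' \subset \V$ be a nonzero saturated subsheaf. The set $Z$ where $\V/\V'$ is not locally free has codimension at least $2$. Thus $gC \cap Z = \emptyset$ for a general $g \in \mathrm{PGL}_{N+1}$. For such a $g$ the bundle $\V_{|gC}$ is also semistable, because semistability is open in the family $(g^*\V)_{|C}$. Now $\V'_{|gC}$ is a subbundle of $\V_{|gC}$, and restriction to $gC$ multiplies slopes by $d$. Hence the slope of $\V'$ is at most that of $\V$, as claimed.

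By Lemma \ref{flat}(ii) we get $\V \cong \O_{\P^N}(k)^{\oplus a}$. If $\V_{|X}$ is Ulrich, then so is $\O_X(k)$. In that case $H^0(\O_X(k-1))=0$ gives $k \le 0$, and $h^0(\O_X(k))=d$ gives $k=0$ and $d=1$.

(ii) Let $g$ now denote the genus of $X$. The Ulrich line bundles form a nonempty open subset $Y$ of $\mathrm{Pic}^{d+g-1}(X)$, the complement of a translate of the theta divisor. Set $k = r(d+g-1)/d \in \Z$. Choose $L_3, \ldots, L_r \in Y$ and put $M = \O_X(k) \otimes (L_3 \otimes \cdots \otimes L_r)^{-1}$. The two nonempty open subsets $Y$ and $\{M \otimes L^{-1} : L \in Y\}$ of $\mathrm{Pic}^{d+g-1}(X)$ meet. So $M = L_1 \otimes L_2$ with $L_1, L_2 \in Y$. Then $\E = L_1 \oplus \cdots \oplus L_r$ is Ulrich and $\det\E = \O_X(k)$.

Since $r \ge N$ and $\det\E$ extends, $\E$ extends by \cite{ma}. On $\P^N$ this can be seen directly. For $m \gg 0$ the bundle $\E(m)$ is generated by $r+1$ general sections, so there is an exact sequence
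$$0 \to \O_X(-e) \to \O_X^{\oplus(r+1)} \to \E(m) \to 0, \qquad e = k+rm.$$
The first map is given by sections $s_0, \ldots, s_r$ of $\O_X(e)$ without common zeros. We may assume that $H^1(\J(e))=0$ and that $\J(e)$ is globally generated. Then the $s_i$ lift to forms $F_i$ of degree $e$. Vanishing at a given point outside $X$ imposes $r+1>N$ independent conditions on the choice of the lifts. So general lifts have no common zeros in $\P^N$. The cokernel of $(F_0, \ldots, F_r) : \O_{\P^N}(-e) \to \O_{\P^N}^{\oplus(r+1)}$ is then a vector bundle extending $\E(m)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{acm}]
Let $d=\deg X$ and suppose that an Ulrich bundle $\E$ of rank $r$ extends to $X_1$. By Theorem \ref{first}(c) and Remark \ref{ati}(ii) we have $\ch(\E) = r e^{\mu H}$ in $H^*(X,\Q)$. Let $P(t)$ be the Hilbert polynomial of $X$ and set $Q(t) = \binom{t+n}{n}$. Riemann--Roch gives $\chi(\E(t)) = rP(t+\mu)$. Hence, by Remark \ref{ulr}(i),
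\begin{equation}
\label{hilb}
P(t+\mu) = d\,Q(t).
\end{equation}

Let $\pi : X \to \P^n$ be a finite linear projection. By hypothesis the vector bundle $\pi_*\O_X$ has no intermediate cohomology. So Horrocks' criterion gives $\pi_*\O_X \cong \bigoplus_{i=1}^d \O_{\P^n}(-a_i)$. Since $h^0(\O_X)=1$, we can assume that $a_1=0$ and $a_i \ge 1$ for $i \ge 2$. Now \eqref{hilb} and Taylor's formula give
$$0 = \sum_{i=1}^d \big(Q(t+\mu-a_i)-Q(t)\big) = \sum_{l=1}^n \frac{Q^{(l)}(t)}{l!} \sum_{i=1}^d (\mu-a_i)^l.$$
The polynomials $Q', \ldots, Q^{(n)}$ are linearly independent and $n \ge 2$. Therefore $\sum_i (\mu-a_i)^2=0$, so all the $a_i$ are equal. This contradicts $d \ge 2$.

The vanishing hypothesis holds for arithmetically Cohen--Macaulay varieties by definition, and for Fano varieties by Kodaira vanishing.
\end{proof}

\section{Examples}

The examples below show that the conditions of Theorem \ref{first} do occur, and they illustrate the role of the hypotheses.

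\begin{example} (Ulrich bundles that extend to $X_1$ but not to $\P^N$)
\label{prod}

Let $n \ge 2$. For $1 \le i \le n$ let $C_i$ be a smooth plane curve of degree $d_i = 2i+1$. Its genus $g_i$ satisfies $g_i-1 = (i-1)d_i$. Choose a line bundle $\N_i$ of degree $g_i-1$ on $C_i$ without cohomology. Let $X = C_1 \times \cdots \times C_n$ in the Segre embedding, and let
$$\E = \N_1(n) \boxtimes \N_2(n-1) \boxtimes \cdots \boxtimes \N_n(1).$$
For $1 \le t \le n$, the factor of $\E(-t)$ with index $i=n+1-t$ is $\N_i$. So $\E$ is Ulrich by the K\"unneth formula. The $i$-th factor of $\E$ has degree $(i-1)d_i+(n+1-i)d_i = nd_i$, hence $c_1(\E) \equiv nH$. Thus $\E$ extends to $X_1$ by Theorem \ref{first}. It does not extend to $\P^N$ by Theorem \ref{global}.
\end{example}

\begin{example} (The Veronese surface)

The bundle $T_{\P^2}$ is Ulrich on the Veronese surface $X \subset \P^5$. For $\E = T_{\P^2}^{\oplus 8}$ one finds $c_1(\E) = 12H$ and $c_2(\E) = 69H^2$. So the Chern classes of $\E$ are restrictions of integral classes on $\P^5$. Nevertheless $\E$ does not extend even to $X_1$, by Corollary \ref{acm}.

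The same bundle shows why the polarization in Theorem \ref{global} has to be $\O_X(1)$ and not a multiple of it. For $X = \P^N = \P^2$, the indecomposable bundle $T_{\P^2}$ is Ulrich with respect to $\O_X(2)$.
\end{example}

\begin{example} (Positive characteristic)
\label{charp}

Over an algebraically closed field of characteristic $\ell>0$, let $X = \P^{\ell} \times \P^1$ in the Segre embedding. The line bundle $\O_X(0,\ell)$ is Ulrich by the K\"unneth formula. Lift the transition functions of $\O_X(0,1)$ arbitrarily to $X_1$. Their $\ell$-th powers form a cocycle, because $(1+f)^{\ell}=1$ for $f \in \J/\J^2$. Hence $\O_X(0,\ell)$ extends to $X_1$. So Theorem \ref{first} and Corollary \ref{acm} fail in every positive characteristic.
\end{example}

\end{document}
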